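\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Ha}{\mathcal{H}_\infty}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[The full range of Poincar\'e-Sobolev inequalities]{On the full range of Poincar\'e-Sobolev inequalities for Choquet integrals}
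\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all exponents and all dimensions for which a Poincar\'e-Sobolev inequality holds on a bounded John domain in $\Rn$ when both sides are Choquet integrals with respect to Hausdorff contents. For a gradient in $L^p(\Ha^\delta)$, the condition $p>\delta/n$ of Harjulehto and Hurri-Syrj\"anen is replaced by $p\ge\delta-n+1$, which is also necessary. Thus every $p>0$ is allowed when $\delta\le n-1$, and the strong inequality is true in the open case $p=\delta/n$. The results follow from a capacitary inequality whose left hand side is the best possible. Under the separation property, the scale invariant inequalities characterize John domains.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\Omega$ be a domain in $\Rn$, $n\ge2$, and let $\Ha^\delta$ be the Hausdorff content of dimension $\delta$. We ask which integrals of a function on $\Omega$ are controlled by the Choquet integral of $|\nabla u|^p$ with respect to $\Ha^\delta$. Theorem~\ref{thm:main}, which is our main result, and its converse, Theorem~\ref{thm:converse}, lead to the following answer.

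\begin{corollary}\label{cor:all}
Let $\Omega\subset\Rn$ be a bounded John domain, let $\delta,\sigma\in(0,n]$, and let $p,q\in(0,\infty)$. The inequality
\begin{equation}\label{PS}
\inf_{b\in\R}\Big(\int_\Omega|u-b|^q\,d\Ha^\sigma\Big)^{1/q}
\le c\Big(\int_\Omega|\nabla u|^p\,d\Ha^\delta\Big)^{1/p}
\end{equation}
holds for all $u\in C^1(\Omega)$, with $c$ independent of $u$, if and only if
\[
p\ge\delta-n+1
\]
and one of the following conditions is satisfied:
\begin{itemize}
\item[(a)] $p<\delta$, $\sigma>\delta-p$, and $q\le \sigma p/(\delta-p)$;
\item[(b)] $p<\delta$, $\sigma=\delta-p$, and $q\le p\le1$;
\item[(c)] $p\ge\delta$.
\end{itemize}
\end{corollary}

Harjulehto and Hurri-Syrj\"anen \cite[Theorem 3.7]{HH1} proved \eqref{PS} with $q=\sigma p/(\delta-p)$ for $\delta/n<p<\delta$ and $\sigma=\delta-\kappa p$, $0\le\kappa<1$. Since $\delta-n+1<\delta/n$ for every $\delta<n$, Corollary~\ref{cor:all} shows that $\delta/n$ is a threshold only in the classical case $\delta=n$. It also shows that $\kappa=1$ is allowed exactly when $p\le1$, and that the $(p,p)$-Poincar\'e inequality of \cite[Theorem 3.2]{HH1} holds exactly when $p\ge\delta-n+1$.

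Later work has concentrated on the exponent $p=\delta/n$. Weak type estimates for this exponent are given in \cite{HH2} and by Huang, Cao, Yang, and Zhuo in \cite{HCYZ}. The strong inequality is proved in \cite{HH3} for compactly supported functions when $\sigma\ge n-1$, and the general case is stated there as open. The case $p=1$, $\delta=n$ goes back to the boxing inequality \cite{Gus} and to Adams \cite{Ad86}; for John domains see \cite{HLLW}. We know of no earlier result for $p<\delta/n$. The proof in \cite{HH1} estimates $u$ by the Riesz potential of $|\nabla u|$, and the corresponding bound for this potential is false when $p\le\delta/n$. Our new step is Lemma~\ref{lem:key}. It says that for $p<1$, after a function built from a covering of the level sets of $|\nabla u|$ has been subtracted, the positive part of $|u|^p$ has its gradient in $L^1(\Ha^{\delta-p+1})$.

Theorem~\ref{thm:main} is stronger than \eqref{PS} in the previously known range, too. Its left hand side is the Choquet integral of the $p$th power with respect to a capacity, and Theorem~\ref{thm:converse} shows that no larger quantity will do. In Theorem~\ref{thm:lorentz} we let the gradient lie in a Choquet--Lorentz space $L^{p,r}(\Ha^\delta)$, where $p>\delta-n+1$ and $0<r\le\infty$, and obtain the sharp target $L^{q,r}(\Ha^\sigma)$. The result of \cite[Theorem 1.7]{HCYZ} requires $p,r>\delta/n$ and has the larger second index $r\sigma/(\delta-p)$. Theorem~\ref{thm:john} shows that the John condition is necessary for domains with the separation property, and Theorem~\ref{thm:zero} deals with compactly supported functions.

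%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hausdorff content, the Choquet integral, and capacity}

Unless otherwise stated, $c$ and $c'$ are positive constants which depend only on $n$, on the exponents and dimensions at hand, and on the ratio $\beta/\alpha$ of the John constants. We write $\approx$ for a two-sided estimate with such constants. A function on $\Omega$ is extended by zero when needed.

For $0<\delta\le n$ the Hausdorff content $\Ha^\delta(E)$ of $E\subset\Rn$ is the infimum of $\sum_j r_j^\delta$ over the finite or countable coverings of $E$ by open balls $B(x_j,r_j)$. For a monotone set function $\mu$ and a function $f\ge0$ the Choquet integral is
\[
\int_\Omega f\,d\mu:=\int_0^\infty\mu(\{x\in\Omega:f(x)>t\})\,dt.
\]
For $0<p<\infty$ and $0<r\le\infty$ we write
\begin{align*}
\|f\|_{p;\delta}&:=\Big(\int_\Omega|f|^p\,d\Ha^\delta\Big)^{1/p},\\
\|f\|_{p,r;\delta}&:=\big\|t\,\Ha^\delta(\{x\in\Omega:|f(x)|>t\})^{1/p}\big\|_{L^r((0,\infty),dt/t)}.
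\end{align*}
We use the following facts; see \cite[Section 2]{HH1}, and \cite[Remark 2.4]{YY} for the second part of (P3).
\begin{enumerate}
\item[(P1)] $\Ha^\delta$ is monotone and countably subadditive, and $|E|^{\delta/n}\le c\Ha^\delta(E)$ for measurable $E$.
\item[(P2)] Let $\D$ be the family of half-open dyadic cubes $Q$ with side length $\ell(Q)\le1$. If $\diam E\le c(n)$, then $\Ha^\delta(E)$ is comparable to the infimum of $\sum\ell(Q)^\delta$ over the coverings of $E$ by cubes from $\D$.
\item[(P3)] If $f_j\ge0$, then $\int\sup_jf_j\,d\Ha^\delta\le\sum_j\int f_j\,d\Ha^\delta$ and $\int\sum_jf_j\,d\Ha^\delta\le c\sum_j\int f_j\,d\Ha^\delta$.
\item[(P4)] If $\diam\Omega\le1$ and $p\le p'$, then $\|f\|_{p;\delta}\le c\|f\|_{p';\delta}$. For measurable $f$ we have $\int_\Omega|f|\,dx\le c\|f\|_{\delta/n;\delta}$.
\end{enumerate}
Since distribution functions are monotone, $\|f\|_{p,r';\delta}\le c\|f\|_{p,r;\delta}$ for $r\le r'$. Also, $\|f\|_{p,p;\delta}\approx\|f\|_{p;\delta}$.

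Let $M$ be the Hardy--Littlewood maximal operator and let $I_1g(x):=\int_\Rn g(y)|x-y|^{1-n}\,dy$. Part (a) below is due to Adams \cite{Ad86} and to Orobitg and Verdera \cite{OV}; for $\delta=n$ it is the classical maximal theorem. Part (b) is a form of Adams's trace inequality, and it is contained in \cite[Remark 3.13]{HH1}.

\begin{theorem}\label{thm:known}
Let $g\ge0$ be locally integrable in $\Rn$.
\begin{itemize}
\item[(a)] If $0<\delta\le n$ and $p>\delta/n$, then $\int_\Rn(Mg)^p\,d\Ha^\delta\le c\int_\Rn g^p\,d\Ha^\delta$.
\item[(b)] If $1<P<n$ and $n-P<\sigma\le n$, then
\[
\Ha^\sigma(\{I_1g\ge1\})\le c\Big(\int_\Rn g^P\,dx\Big)^{\sigma/(n-P)}.
\]
\end{itemize}
\end{theorem}

\begin{definition}
Let $p>0$ and $0\le s<n$. For $f:\Rn\to[0,\infty)$ we set
\[
N_{p,s}(f):=\inf\Big\{\sum_{Q\in\D}a_Q^p\ell(Q)^s:\ a_Q\ge0,\ f\le\sum_{Q\in\D}a_Q\chi_Q\Big\}.
\]
The $(p,s)$-capacity of $E\subset\Rn$ is $\Ca_{p,s}(E):=N_{p,s}(\chi_E)$.
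\end{definition}

Taking suprema of the coefficients shows that $N_{p,s}(\sup_jf_j)\le\sum_jN_{p,s}(f_j)$. In particular, $\Ca_{p,s}$ is subadditive. Capacities of this kind come from nonlinear potential theory \cite{HW}, \cite[Chapter 4]{AH}. For $p>1$ this is the dyadic model of the Bessel capacity of order $(n-s)/p$ and exponent $p$, although we do not use this fact. The next two lemmas are of a familiar type, and the first rests on Maz'ya's truncation method \cite{Maz}. We prove them since we need all $p>0$.

\begin{lemma}\label{lem:atoms}
We have $N_{p,s}(f)\approx\int_\Rn f^p\,d\Ca_{p,s}$ for all $f:\Rn\to[0,\infty)$.
\end{lemma}

\begin{proof}
The integral is comparable to $S:=\sum_{k\in\Z}2^{kp}\Ca_{p,s}(\{f>2^k\})$. From $f\le\sup_k2^{k+1}\chi_{\{f>2^k\}}$ we get $N_{p,s}(f)\le2^pS$.

Conversely, let $f\le\sum a_Q\chi_Q$. To each $Q\in\D$ we attach the interval
\[
I_Q:=\Big(\sum_{R\in\D,\,R\supsetneq Q}a_R,\ \sum_{R\in\D,\,R\supseteq Q}a_R\Big]
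\]
of length $a_Q$, and we let $a_{Q,k}$ be the length of $I_Q\cap(2^{k-1},2^k]$. If $f(x)>2^k$, the intervals $I_Q$ with $x\in Q$ cover $(0,2^k]$, so that $\sum_{Q\ni x}a_{Q,k}=2^{k-1}$. Hence
\[
2^{(k-1)p}\Ca_{p,s}(\{f>2^k\})\le\sum_Qa_{Q,k}^p\ell(Q)^s.
\]
At most two of the intervals $(2^{k-1},2^k]$ meet $I_Q$ without lying in it. The lengths of those lying in it are distinct powers of two not exceeding $a_Q$. Thus $\sum_ka_{Q,k}^p\le ca_Q^p$, and $S\le c\sum_Qa_Q^p\ell(Q)^s$.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $\diam E\le1$ and $0<\sigma\le n$.
\begin{itemize}
\item[(a)] Let $p\le1$. Then $\Ca_{p,s}(E)\approx\Ha^s(E)$ for $0<s<n$, and $\Ca_{p,0}(E)\ge1$ if $E\ne\emptyset$.
\item[(b)] If $p>0$ and $0<s<\sigma$, then $\Ha^\sigma(E)^{s/\sigma}\le c\,\Ca_{p,s}(E)$.
\item[(c)] If $p>1$ and $\Ca_{p,0}(E)<A$, then $\Ha^\sigma(E)\le cA\exp(-c'A^{-1/(p-1)})$.
\end{itemize}
\end{lemma}

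\begin{proof}
If $p\le1$ and $\chi_E\le\sum a_Q\chi_Q$, then $\chi_E\le\sum a_Q^p\chi_Q$. This and (P3) give the lower bounds for the capacity in (a). The upper bound is (P2).

For (b) and (c), let $\chi_E\le\sum a_Q\chi_Q$ and $\sum a_Q^p\ell(Q)^s<A$. Suppose that $\rho>0$ satisfies
\begin{equation}\label{large}
\sum_{Q\ni x,\ \ell(Q)>\rho}a_Q\le\frac13\qquad\text{for all }x.
\end{equation}
Define $\ve$ by $\ve\sum_{i\ge0}2^{-i(\sigma-s)/p}=1/3$. Then every point of $E$ lies in a cube $Q$ with $\ell(Q)\le\rho$ and $a_Q\ge\ve(\ell(Q)/\rho)^{(\sigma-s)/p}$. Such a cube has $\ell(Q)^\sigma\le\ve^{-p}\rho^{\sigma-s}a_Q^p\ell(Q)^s$, and therefore
\[
\Ha^\sigma(E)\le c\rho^{\sigma-s}A.
\]
If $s>0$, the bound $a_Q\le(A\ell(Q)^{-s})^{1/p}$ gives \eqref{large} for $\rho=(cA)^{1/s}$, and (b) follows. If $s=0$ and $p>1$, H\"older's inequality gives \eqref{large} for $\rho=2^{-k}$, where $k$ is the integer part of $(3^pA)^{-1/(p-1)}$. This proves (c).
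\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inequalities for $C^1$-functions}

\begin{definition}
Let $0<\alpha\le\beta$. A bounded domain $\Omega$ is an $(\alpha,\beta)$-John domain with center $x_0\in\Omega$ if for every $x\in\Omega$ there is a curve $\gamma_x$ in $\Omega$ from $x$ to $x_0$, of length at most $\beta$, which in its arc length parametrization satisfies $\dist(\gamma_x(t),\partial\Omega)\ge\alpha t/\beta$.
\end{definition}

We write $B_0:=B(x_0,\frac12\dist(x_0,\partial\Omega))$. For continuous $u$, the median $m_u$ is the unique number such that each of the sets $\{u>m_u\}$ and $\{u<m_u\}$ occupies at most half of $B_0$ in Lebesgue measure.

Let $\theta:=\alpha/(2\beta)$ and $T:=\dist(x_0,\partial\Omega)/(2\theta)$. Every $\gamma_x$ has length at most $T$, so the radius of $B_0$ is comparable to $\diam\Omega$. We extend $\gamma_x$ to $[0,T]$ by the constant value $x_0$. The balls $B_x(t):=B(\gamma_x(t),\theta t)$, $0<t\le T$, then satisfy
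\begin{equation}\label{balls}
\overline{B_x(t)}\subset\Omega\cap B(x,2t)\qquad\text{and}\qquad B_x(T)=B_0.
\end{equation}

We begin with the exponents which can be reached by the maximal operator or by the boxing inequality. Part (a) of the next lemma is the usual pointwise estimate for John domains. For $(p,\delta)=(1,n)$ we follow Federer's proof \cite{Fed} of Gustin's inequality; compare \cite{HLLW}.

\begin{lemma}\label{lem:base}
Let $\Omega$ be an $(\alpha,\beta)$-John domain with $\diam\Omega=1$. Let $v\ge0$ be locally Lipschitz in $\Omega$ with $|B_0\cap\{v>0\}|\le|B_0|/2$. Let $g\ge0$ be a measurable function on $\Omega$ with $|\nabla v|\le g$ almost everywhere.
\begin{itemize}
\item[(a)] We have $v\le cI_1g$ at every point of $\Omega$.
\item[(b)] If $\delta/n<p\le\delta\le n$, or if $(p,\delta)=(1,n)$, then
\[
\int_\Omega v^p\,d\Ca_{p,\delta-p}\le c\int_\Omega g^p\,d\Ha^\delta.
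\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $t_i:=(1-\theta/4)^iT$ and let $v_i$ be the mean value of $v$ over $B_x(t_i)$. The intersection $B_x(t_i)\cap B_x(t_{i+1})$ contains a ball of radius $3\theta t_i/4$. By \eqref{balls} and the Poincar\'e inequality for balls,
\[
|v_{i+1}-v_i|\le ct_i^{1-n}\int_{B(x,2t_i)}g\,dy.
\]
Since $v$ vanishes on at least half of $B_0$, also $v_0\le ct_0^{1-n}\int_{B_0}g\,dy$. As $v_i\to v(x)$, summation gives (a).

(b) We may assume that $\|g\|_{p;\delta}<\infty$, and then $g$ is integrable by (P4). First let $p>\delta/n$. We put $g_Q:=\ell(Q)^{-n}\int_{3Q}g\,dy$ for $Q\in\D$. Splitting $I_1g$ over dyadic annuli, we obtain from (a) that
\begin{equation}\label{dyadic}
v\le c\sum_{Q\in\D}\ell(Q)g_Q\chi_Q.
\end{equation}
For $k\in\Z$ let $U_k$ be the union of the cubes with $g_Q>2^k$. Then $\diam U_k\le c(n)$ and $U_k\subset\{cMg>2^k\}$. By (P2) there is a covering $\mathcal G_k\subset\D$ of $U_k$ with $\sum_{R\in\mathcal G_k}\ell(R)^\delta\le c\Ha^\delta(U_k)$.

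Suppose that a maximal cube $Q$ with $g_Q>2^k$ lies in no cube of $\mathcal G_k$. Then $Q$ is the union of the cubes $R\in\mathcal G_k$ inside it, and these satisfy
\[
\ell(Q)^\delta\le\Big(\sum\ell(R)^n\Big)^{\delta/n}\le\sum\ell(R)^\delta.
\]
We replace them by $Q$. The maximal cubes are disjoint, so in this way we can arrange that every cube with $g_Q>2^k$ lies in a cube of $\mathcal G_k$. The terms of \eqref{dyadic} with $2^k<g_Q\le2^{k+1}$ are now summed as a geometric series, and
\[
v\le c\sum_{R\in\D}a_R\chi_R,\qquad\text{where}\quad a_R:=\ell(R)\sum_{k:\,R\in\mathcal G_k}2^k.
\]
A sum of distinct powers of two is at most twice its largest term. Hence
\[
\sum_Ra_R^p\ell(R)^{\delta-p}
\le2^p\sum_k2^{kp}\sum_{R\in\mathcal G_k}\ell(R)^\delta
\le c\int_\Rn(Mg)^p\,d\Ha^\delta.
\]
Lemma~\ref{lem:atoms} and Theorem~\ref{thm:known}(a) complete this case.

Now let $(p,\delta)=(1,n)$. We use the coarea formula and the relative isoperimetric inequality for balls, \cite[Sections 5.5 and 5.6]{EG}. For almost every $\lambda>0$ the open set $E:=\{v>\lambda\}$ has finite perimeter $\Per(E,\Omega)$. If $x\in E$, the function $t\mapsto|E\cap B_x(t)|/|B_x(t)|$ is continuous, equals $1$ for small $t$, and is at most $1/2$ at $T$. So it equals $1/2$ at some $t_x$, and
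\[
t_x^{n-1}\le c\Per(E,B_x(t_x))\le c\Per(E,\Omega\cap B(x,2t_x)).
\]
The $5r$-covering theorem for the balls $B(x,2t_x)$ gives $\Ha^{n-1}(E)\le c\Per(E,\Omega)$. Integration in $\lambda$ yields $\int_\Omega v\,d\Ha^{n-1}\le c\int_\Omega g\,dx$, and we conclude by Lemma~\ref{lem:cap}(a) and (P4).
\end{proof}

The following lemma passes from an exponent $p<1$ to the exponent $1$ and keeps the difference $\delta-p$ fixed. It requires no regularity of the domain.

\begin{lemma}\label{lem:key}
Let $\Omega$ be a domain with $\diam\Omega\le1$. Let $0<p<1$ and $0<s:=\delta-p\le n-1$. If $u\in C^1(\Omega)$ and $\|\nabla u\|_{p;\delta}\le1$, then there are Borel functions $h,G:\Omega\to[0,\infty)$ with
\begin{equation}\label{hG}
\int_\Omega h\,d\Ha^s+\int_\Omega G\,d\Ha^{s+1}\le c
\end{equation}
such that for every $b\in\R$ the function $v:=\big((u-b)_+^p-h\big)_+$ is locally Lipschitz and $|\nabla v|\le2G$ almost everywhere.
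\end{lemma}

\begin{proof}
The sets $F_k:=\{x\in\Omega:2^k\le|\nabla u(x)|\le2^{k+1}\}$, $k\ge0$, satisfy $\sum_k2^{kp}\Ha^\delta(F_k)\le c$. We cover $F_k$ by balls whose radii satisfy $\sum r^\delta\le\Ha^\delta(F_k)+2^{-k(p+1)}$, and we give these balls the label $2^{k+1}$. We add one ball of radius $2$ which contains $\Omega$ and give it the label $1$. This produces balls $B_j=B(x_j,r_j)$, $j\ge1$, with labels $\lambda_j\ge1$ such that
\begin{equation}\label{cover}
\text{every $x\in\Omega$ lies in a ball $B_j$ with $|\nabla u(x)|\le\lambda_j$},
\end{equation}
and such that the numbers $a_j:=\lambda_jr_j$ satisfy
\begin{equation}\label{cost}
\sum_ja_j^pr_j^s=\sum_j\lambda_j^pr_j^\delta\le c.
\end{equation}

We may assume that the family $\{2B_j\}$ is locally finite in $\Omega$. Indeed, each compact set $K_i:=\{x\in\Omega:2^{-i-1}\le\dist(x,\partial\Omega)\le2^{-i}\}$ meets only finitely many $F_k$. For each nonempty $K_i\cap F_k$ we keep finitely many balls from the covering of $F_k$ which meet and cover this compact set. We also keep the added ball, and we discard the rest. A compact subset of $\Omega$ can now meet infinitely many of the balls $2B_j$ only if infinitely many radii are bounded away from zero. This is excluded by \eqref{cost}.

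Let $\varphi_j(x):=\min\{1,(2-|x-x_j|/r_j)_+\}$, and define
\[
h:=\max_ja_j^p\varphi_j,\qquad G:=\max_j\frac{a_j^p}{r_j}\chi_{2B_j}.
\]
Then \eqref{hG} follows from (P3) and \eqref{cost}. The function $h$ is locally Lipschitz, and $|\nabla h|\le G$ almost everywhere. The added ball gives $h\ge2^p$ in $\Omega$. Hence $v=(\max\{u-b,2\}^p-h)_+$, which is locally Lipschitz.

We have $\nabla v=0$ almost everywhere in $\{v=0\}$. Suppose that $v(x)>0$, and choose $j$ by \eqref{cover}. Then $(u(x)-b)_+^p>h(x)\ge a_j^p$, that is, $u(x)-b>a_j$. Since $p<1$,
\[
|\nabla(u-b)^p(x)|=p(u(x)-b)^{p-1}|\nabla u(x)|\le a_j^{p-1}\lambda_j=\frac{a_j^p}{r_j}\le G(x).
\]
Thus $|\nabla v|\le2G$ almost everywhere.
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\Rn$ be an $(\alpha,\beta)$-John domain, normalized so that $\diam\Omega=1$. Let $0<p\le\delta\le n$ and $p\ge\delta-n+1$. Then every $u\in C^1(\Omega)$ satisfies
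\begin{equation}\label{main}
\int_\Omega|u-m_u|^p\,d\Ca_{p,\delta-p}\le c\int_\Omega|\nabla u|^p\,d\Ha^\delta,
\end{equation}
where $c=c(n,\delta,p,\beta/\alpha)$.
\end{theorem}

\begin{proof}
The capacity is subadditive and $m_{-u}=-m_u$, so it is enough to estimate $(u-m_u)_+$. If $p>\delta/n$ or $(p,\delta)=(1,n)$, this is Lemma~\ref{lem:base}(b) with $g=|\nabla u|$.

In the remaining case $p<1$ and $0<s:=\delta-p\le n-1$. If $\|\nabla u\|_{p;\delta}=0$, then $u$ is constant. We may therefore assume that $\|\nabla u\|_{p;\delta}=1$. Let $h$, $G$, and $v$ be given by Lemma~\ref{lem:key} with $b=m_u$. Then $v$ vanishes on at least half of $B_0$. Since $1<s+1\le n$, Lemma~\ref{lem:base}(b) applies with the pair $(1,s+1)$ in place of $(p,\delta)$ and with $g=2G$. Together with Lemma~\ref{lem:cap}(a) it gives
\[
\int_\Omega v\,d\Ha^s\le c\int_\Omega G\,d\Ha^{s+1}\le c.
\]
Finally, $(u-m_u)_+^p\le v+h$. By Lemma~\ref{lem:cap}(a), (P3), and \eqref{hG},
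\[
\int_\Omega(u-m_u)_+^p\,d\Ca_{p,s}\le c\int_\Omega(v+h)\,d\Ha^s\le c.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:PS}
Let $\Omega\subset\Rn$ be an $(\alpha,\beta)$-John domain. Let $0<p<\delta\le n$ and $p\ge\delta-n+1$. Suppose that $\delta-p<\sigma\le n$, or that $\sigma=\delta-p$ and $p\le1$. If $q=\sigma p/(\delta-p)$, then every $u\in C^1(\Omega)$ satisfies
\[
\|u-m_u\|_{q;\sigma}\le c\|u-m_u\|_{q,p;\sigma}\le c'\|\nabla u\|_{p;\delta}.
\]
\end{corollary}

\begin{proof}
The first inequality holds because $p\le q$. The second is invariant under dilations, so let $\diam\Omega=1$. By Lemma~\ref{lem:cap}(a) and (b) we have $\Ha^\sigma(E)^{p/q}\le c\,\Ca_{p,\delta-p}(E)$ for $E\subset\Omega$. We apply this to the level sets of $|u-m_u|$ and use \eqref{main}.
\end{proof}

For $p=\delta$ we obtain a Trudinger inequality. Its exponent is larger than the exponent $n/(n-1)$ of \cite[Theorem 4.1]{HH2} whenever $\delta<n$. The same exponent occurs in the theorem of Mart\'inez and Spector \cite{MS} for the Lorentz space $L^{n,\delta}$, which offers another route to this corollary.

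\begin{corollary}\label{cor:trudinger}
Let $\Omega$ be as in Theorem~\ref{thm:main} and let $\delta,\sigma\in(0,n]$. Let $u\in C^1(\Omega)$ with $\|\nabla u\|_{\delta;\delta}\le1$. If $\delta\le1$, then $|u-m_u|\le c$ in $\Omega$. If $\delta>1$, then
\[
\int_\Omega\exp\big(c'|u-m_u|^{\delta/(\delta-1)}\big)\,d\Ha^\sigma\le c.
\]
\end{corollary}

\begin{proof}
By \eqref{main} the set $E_t:=\{|u-m_u|>t\}$ satisfies $\Ca_{\delta,0}(E_t)<ct^{-\delta}$. If $\delta\le1$, Lemma~\ref{lem:cap}(a) shows that $E_t$ is empty for $t\ge c$. If $\delta>1$, Lemma~\ref{lem:cap}(c) gives $\Ha^\sigma(E_t)\le c\exp(-2c't^{\delta/(\delta-1)})$ for $t\ge1$, and we integrate.
\end{proof}

Away from the endpoints $p=\delta-n+1$ and $\sigma=\delta-p$, Corollary~\ref{cor:PS} extends to all Choquet--Lorentz spaces. The proof combines the idea of Lemma~\ref{lem:key} with the splitting used in the Marcinkiewicz interpolation theorem.

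\begin{theorem}\label{thm:lorentz}
Let $\Omega\subset\Rn$ be an $(\alpha,\beta)$-John domain. Let $\max\{0,\delta-n+1\}<p<\delta\le n$, $\delta-p<\sigma\le n$, and $q=\sigma p/(\delta-p)$. If $0<r\le\infty$, then every $u\in C^1(\Omega)$ satisfies
\[
\|u-m_u\|_{q,r;\sigma}\le c\|\nabla u\|_{p,r;\delta}.
\]
\end{theorem}

\begin{proof}
For a function $f$ and $i\in\Z$ let
\[
f^*_{i,\delta}:=\inf\big\{t>0:\Ha^\delta(\{|f|>t\})\le2^{i\delta}\big\}.
\]
Then
\begin{equation}\label{rearr}
\|f\|_{p,r;\delta}\approx\big\|(2^{i\delta/p}f^*_{i,\delta})_i\big\|_{\ell^r}.
\end{equation}
For $r<\infty$ this follows from Fubini's theorem and $\mu^{r/p}\approx\sum_{2^{i\delta}<\mu}2^{i\delta r/p}$, $\mu\ge0$. For $r=\infty$ it follows directly from the definitions.

We may assume that $\diam\Omega=1$ and that $g:=|\nabla u|$ satisfies $0<\|g\|_{p,r;\delta}<\infty$. We choose
\[
\max\{0,\delta-n+1,\delta-\sigma\}<p_0<p<p_1<\delta,\qquad
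0<\eta<\delta\min_{\nu=0,1}\Big|\frac1{p_\nu}-\frac1p\Big|,
\]
and we set
\[
e_k:=\sup_{i\in\Z}2^{-\eta|i-k|}2^{i\delta/p}g^*_{i,\delta},\qquad\Lambda_k:=2^{1-k\delta/p}e_k.
\]
Then $\|(e_k)\|_{\ell^r}\le c\|g\|_{p,r;\delta}$ and $0<e_i\le2^{\eta|i-k|}e_k$. Since $\eta<\delta/p$, the sequence $(\Lambda_i)$ decreases from $\infty$ to $0$. Since $\Lambda_i>g^*_{i,\delta}$, the set $\{\Lambda_i<g\le\Lambda_{i-1}\}$ can be covered by balls $B_j=B(x_j,r_j)$, $j\in J_i$, which meet it and satisfy $\sum_{j\in J_i}r_j^\delta\le2^{i\delta+1}$. Here the index sets $J_i$ are disjoint. Let $a_j:=\Lambda_{i-1}r_j$ for $j\in J_i$, and let $\varphi_j$ be as in the proof of Lemma~\ref{lem:key}.

Fix $k\in\Z$ and let $t:=L2^k\Lambda_k$, where $L$ is a large constant. We define
\[
h:=\sup_{j:\,a_j\ge t}\varphi_j,\qquad
G:=\sup_j\frac{\min\{1,a_j/t\}}{r_j}\chi_{2B_j}
\]
on $\Rn$, with $\sup\emptyset=0$, and $v:=\big(\min\{1,(u-m_u)_+/t\}-h\big)_+$ on $\Omega$.

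If $j\in J_i$ and $a_j\ge t$, then $\varphi_j$ is Lipschitz with the constant $\Lambda_{i-1}/t$. Since $g$ is locally bounded, a compact subset of $\Omega$ meets no $2B_j$, $j\in J_i$, when $i$ is close enough to $-\infty$. Thus $h$ is locally a countable supremum of uniformly Lipschitz functions. Consequently $h$ is locally Lipschitz in $\Omega$, and $|\nabla h|\le G$ almost everywhere there. If $v(x)>0$, then $h(x)<1$. So every ball $B_j$ containing $x$ has $a_j<t$, and $g(x)/t\le G(x)$. It follows that $|\nabla v|\le2G$ almost everywhere, and $v\le cI_1G$ by Lemma~\ref{lem:base}(a). Also $h\le cI_1G$, because $I_1(r_j^{-1}\chi_{2B_j})\ge c'$ on $2B_j$. The same reasoning applies to $-u$, whence
\begin{equation}\label{incl}
\{x\in\Omega:|u(x)-m_u|>t\}\subset\{cI_1G\ge1\}.
\end{equation}

We have $G\le G_0+G_1$, where $G_0$ and $G_1$ are defined like $G$, using only the sets $J_i$ with $i\le k$ and with $i>k$, respectively. The numbers $P_\nu:=p_\nu+n-\delta$ satisfy $1<P_\nu<n$, $P_\nu\ge p_\nu$, and $n-P_\nu=\delta-p_\nu<\sigma$. With $i$ running over the range belonging to $G_\nu$, we obtain
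\begin{align*}
\int_\Rn G_\nu^{P_\nu}\,dx
&\le c\sum_i\sum_{j\in J_i}\Big(\frac{a_j}t\Big)^{p_\nu}r_j^{\delta-p_\nu}
\le c\sum_i\Big(\frac{\Lambda_{i-1}}t\Big)^{p_\nu}2^{i\delta}\\
&\le cL^{-p_\nu}2^{k(\delta-p_\nu)}\sum_i2^{(i-k)\delta(1-p_\nu/p)+\eta p_\nu|i-k|}\\
&\le cL^{-p_\nu}2^{k(n-P_\nu)}.
\end{align*}
The last series converges by the choice of $\eta$. By \eqref{incl} and Theorem~\ref{thm:known}(b) we can fix $L$, independently of $k$ and $u$, so that $\Ha^\sigma(\{|u-m_u|>t\})\le2^{k\sigma}$. This means that $(u-m_u)^*_{k,\sigma}\le t$. Since $\sigma/q=\delta/p-1$, we get
\[
2^{k\sigma/q}(u-m_u)^*_{k,\sigma}\le2Le_k\qquad\text{for all }k\in\Z.
\]
Now \eqref{rearr}, with $(q,\sigma)$ in place of $(p,\delta)$, gives the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the inequalities}

We first show that Theorem~\ref{thm:main} can be reversed by passing to a majorant.

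\begin{theorem}\label{thm:converse}
Let $\Omega$ be as in Theorem~\ref{thm:main} and let $0<p\le\delta\le n$. Let $f:\Rn\to[0,\infty)$ be upper semicontinuous with compact support $K\subset\Omega$. If $\int_\Omega f^p\,d\Ca_{p,\delta-p}<A$, then there exists $u\in C^\infty_0(\Rn)$ with $u\ge f$ and
\[
m_u^p+\int_\Rn|\nabla u|^p\,d\Ha^\delta\le cA.
\]
\end{theorem}

\begin{proof}
Let $s:=\delta-p$. By Lemma~\ref{lem:atoms} there are coefficients with $f\le\sum a_Q\chi_Q$ and $\sum a_Q^p\ell(Q)^s<cA$. After a small increase of the coefficients of the unit cubes meeting $K$, we have $f<\sum a_Q\chi_Q$ on $K$. If $a_Q>0$, define $k(Q)\in\Z$ by $2^{k(Q)-1}<a_Q/\ell(Q)\le2^{k(Q)}$. For a finite family $\mathcal F$ of such cubes let
\[
w_{\mathcal F}(x):=\sum_k2^{k+1}\max_{Q\in\mathcal F,\ k(Q)=k}\big(\ell(Q)-\dist(x,Q)\big)_+.
\]
The side lengths of distinct dyadic cubes containing a given point add up to at most twice the largest one. Hence $w_{\mathcal F}\ge\sum_{Q\in\mathcal F}a_Q\chi_Q$. The open sets $\{w_{\mathcal F}>f\}$ increase with $\mathcal F$ and cover $K$, so one of them contains $K$. For this $\mathcal F$ the function $w_{\mathcal F}-f$ has a positive minimum on $K$.

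The $k$th term of $w_{\mathcal F}$ is Lipschitz with the constant $2^{k+1}$, and it vanishes outside the cubes $3Q$ with $k(Q)=k$. Therefore a mollification $u$ of $w_{\mathcal F}$ at a small enough scale satisfies
\[
f\le u\le4\sum_Qa_Q\chi_{5Q},\qquad|\nabla u|\le8\sup_Q\frac{a_Q}{\ell(Q)}\chi_{5Q}
\]
everywhere. The estimate for the gradient follows from (P3). By bounded overlap,
\[
\int_\Rn\Big(\sum_{\ell(Q)=2^{-i}}a_Q\chi_{5Q}\Big)^p\,dx\le c2^{-i(n-s)}A.
\]
Since $s<n$, summation over $i\ge0$ gives $\frac12|B_0|\,m_u^p\le\int_\Rn u^p\,dx\le cA$.
\end{proof}

\begin{remark}
Let $\Phi$ be any increasing functional on nonnegative functions on $\Omega$ such that $\Phi(|u|)\le|m_u|^p+\|\nabla u\|_{p;\delta}^p$ for all $u\in C^1(\Omega)$. Then $\Phi(f)\le c\int_\Omega f^p\,d\Ca_{p,\delta-p}$ for all $f$ as in Theorem~\ref{thm:converse}. In this sense the left hand side of \eqref{main} is the largest possible.
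\end{remark}

In the next three examples $\Omega$ is any John domain with $\diam\Omega=1$, and $s:=\delta-p$.

\begin{example}\label{ex:shell}
Let $\rho$ be the radius of $\frac14B_0$ and let $0<\ve<\rho$. Choose $u_\ve\in C_0^\infty(B(x_0,\rho+\ve))$ with $u_\ve=1$ on $\frac14B_0$ and $|\nabla u_\ve|\le2/\ve$. For each $b$ we have $|u_\ve-b|\ge1/2$ on $\frac14B_0$ or on $B_0\setminus\frac12B_0$. So the left hand side of \eqref{PS} is bounded away from zero. The support of $\nabla u_\ve$ is covered by $c\ve^{1-n}$ balls of radius $\ve$, and
\[
\int_\Rn|\nabla u_\ve|^p\,d\Ha^\delta\le c\ve^{\delta-n+1-p}.
\]
Thus \eqref{PS} implies $p\ge\delta-n+1$.

Next take $u_\ve(x):=\psi((x-x_0)/\ve)$, where $\psi\in C^\infty_0(B(0,2))$ equals $1$ on $B(0,1)$. The left hand side of \eqref{PS} is at least $c'\ve^{\sigma/q}$, and $\|\nabla u_\ve\|_{p;\delta}\le c\ve^{s/p}$. Thus for $p<\delta$ inequality \eqref{PS} implies $q\le\sigma p/s$.
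\end{example}

\begin{example}\label{ex:cantor}
Suppose that $0<\sigma<s$, or that $\sigma=s>0$ and $p>1$. Take the $n$-fold product of the linear self-similar Cantor set with two pieces and ratio $2^{-n/\sigma}$, and let $K\subset B_0$ be a scaled copy of it. Then $\Ha^\sigma(K)>0$, and $K$ meets at most $c2^{i\sigma}$ dyadic cubes of side length $2^{-i}$; see \cite[Chapter 4]{Mat}. We give the coefficient $1/k$ to these cubes for $k<i\le2k$ and obtain
\[
\Ca_{p,s}(K)\le ck^{-p}\sum_{i=k+1}^{2k}2^{i(\sigma-s)}\to0\qquad\text{as }k\to\infty.
\]
Theorem~\ref{thm:converse} with $f=\chi_K$ gives functions $u_j\in C_0^\infty(\Rn)$ such that $u_j\ge1$ on $K$, $m_{u_j}\le1/2$, and $\int_\Rn|\nabla u_j|^p\,d\Ha^\delta\to0$. For each $b$ we have $|u_j-b|\ge1/4$ on $K$ or on at least half of $B_0$. Hence \eqref{PS} fails for every $q$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
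A dilation changes only the constant in \eqref{PS}, so let $\diam\Omega=1$. The conditions are necessary by Examples~\ref{ex:shell} and~\ref{ex:cantor}. In the cases (a) and (b) they are sufficient by Corollary~\ref{cor:PS} and (P4). In the case (c) we choose $p_0<\delta$ so close to $\delta$ that $p_0\ge\delta-n+1$ and (a) holds for $p_0$. Then we use $\|\nabla u\|_{p_0;\delta}\le c\|\nabla u\|_{p;\delta}$.
\end{proof}

\begin{example}
Let $\ve>0$ be small and write $L:=\log(1/\ve)$. For $p<\delta$ let $u(x):=(\ve^2+|x-x_0|^2)^{-s/(2p)}$. Then $m_u\le c$ and $|\nabla u(x)|\le c(\ve+|x-x_0|)^{-\delta/p}$. With $q=\sigma p/s$ this gives
\[
\|\nabla u\|_{p,r;\delta}\le cL^{1/r}\qquad\text{and}\qquad\|u-m_u\|_{q,r';\sigma}\ge c'L^{1/r'}.
\]
So the second Lorentz index on the left cannot be lowered in Corollary~\ref{cor:PS} or in Theorem~\ref{thm:lorentz}.

For $p=\delta>1$ let $u(x):=-L^{-1/\delta}\log(\ve^2+|x-x_0|^2)$. Then $\|\nabla u\|_{\delta;\delta}\le c$, and $u-m_u\ge L^{(\delta-1)/\delta}$ on $B(x_0,\ve)$. The $\sigma$-content of this ball is comparable to $e^{-\sigma L}$. So the exponent $\delta/(\delta-1)$ in Corollary~\ref{cor:trudinger} cannot be raised.
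\end{example}

It remains to examine the assumption on the domain. Following Buckley and Koskela \cite{BK}, we say that $\Omega$ has the \emph{separation property} if there are $x_0\in\Omega$ and $C_0\ge1$ as follows. Each $x\in\Omega$ is joined to $x_0$ by a curve $\gamma:[0,1]\to\Omega$ such that, for every $t$ and for $B=B(\gamma(t),C_0\dist(\gamma(t),\partial\Omega))$, no point of $\gamma([0,t])\setminus\overline B$ lies in the same component of $\Omega\setminus\partial B$ as $x_0$. It is shown in \cite{BK} that simply connected plane domains have this property, and that under it the classical Sobolev--Poincar\'e inequality implies the John condition. We use their test functions.

\begin{theorem}\label{thm:john}
Let $\Omega$ be a bounded domain with the separation property, and let $p$, $\delta$, $\sigma$, and $q$ be as in Corollary~\ref{cor:PS}. Then \eqref{PS} holds for all $u\in C^1(\Omega)$ if and only if $\Omega$ is a John domain.
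\end{theorem}

\begin{proof}
One implication is Corollary~\ref{cor:PS}. Assume \eqref{PS}; in this proof the constants may depend on $\Omega$. We take a Whitney decomposition of $\Omega$ into closed cubes $W$ with $\diam W\le\dist(W,\partial\Omega)\le4\diam W$. Let $x$, $\gamma$, $t$, and $B=B(z,\rho)$ be as in the separation property. We claim that
\begin{equation}\label{volume}
\sum_{W\cap\gamma([0,t])\ne\emptyset}|W|\le c\rho^n.
\end{equation}
If $\overline B$ meets $B_0=B(x_0,\frac12\dist(x_0,\partial\Omega))$, then $4\rho\ge\dist(x_0,\partial\Omega)$, and \eqref{volume} holds since $\Omega$ is bounded. Otherwise let $V$ be the union of those components of $\Omega\setminus\overline B$ which do not contain $x_0$. Let $\psi$ be smooth, with $\psi=0$ on $[0,3/2]$ and $\psi=1$ on $[2,\infty)$. The function $u(y):=\psi(|y-z|/\rho)\chi_V(y)$ belongs to $C^1(\Omega)$, vanishes on $B_0$, and equals $1$ on $V\setminus2B$. Moreover, $\|\nabla u\|_{p;\delta}\le c\rho^{\sigma/q}$. Hence
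\[
\Ha^\sigma(V\setminus2B)\le c\min\{\Ha^\sigma(V\setminus2B),\Ha^\sigma(B_0)\}\le c\inf_b\|u-b\|_{q;\sigma}^q\le c\rho^\sigma,
\]
and $|V\setminus2B|\le c\rho^n$ by (P1). A cube in \eqref{volume} lies in $5B$ if it meets $2B$, and otherwise it lies in $V\setminus2B$. This proves \eqref{volume}.

Let $W_1,\dots,W_k$ be the Whitney cubes which meet $\gamma$, ordered by the time of the first visit. Applying \eqref{volume} at the first visit to $W_i$, we find a constant $C>1$ such that $S_i:=\sum_{j\le i}|W_j|\le C|W_i|$ for all $i$. So $S_{i-1}\le(1-1/C)S_i$, and $|W_j|\le C(1-1/C)^{i-j}|W_i|$ for $j\le i$. Therefore
\begin{equation}\label{lengths}
\sum_{j\le i}\diam W_j\le c\diam W_i\le c\dist(W_i,\partial\Omega).
\end{equation}
Each $W_i$ with $i>1$ meets a cube with a smaller index. Thus there is a chain of intersecting cubes with increasing indices from $W_1\ni x$ to a cube containing $x_0$. We join $x$ to $x_0$ by a polygonal path with one segment in each cube of the chain. By \eqref{lengths} this path satisfies the John condition with constants independent of $x$.
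\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inequalities for $C^1_0$-functions}

Functions in $C^1_0(\Omega)$ extend by zero to the whole space, so here we take $\Omega=\Rn$. The next theorem extends \cite[Theorem 4.2]{HH1}.

\begin{theorem}\label{thm:zero}
Let $\delta,\sigma\in(0,n]$ and $p>0$.
\begin{itemize}
\item[(a)] If $p\ge\delta-n+1$, then $\|u\|_{p;\delta}\le c\diam(\operatorname{supp}u)\|\nabla u\|_{p;\delta}$ for all $u\in C^1_0(\Rn)$.
\item[(b)] Let $p<\delta$ and $q=\sigma p/(\delta-p)$. The inequality
\[
\Big(\int_\Rn|u|^q\,d\Ha^\sigma\Big)^{1/q}\le c\Big(\int_\Rn|\nabla u|^p\,d\Ha^\delta\Big)^{1/p}
\]
holds for all $u\in C^1_0(\Rn)$ if and only if $p\ge\delta-n+1$ and either $\sigma>\delta-p$, or $\sigma=\delta-p$ and $p\le1$. In that case the left hand side may be replaced by $\|u\|_{q,p;\sigma}$.
\item[(c)] For the parameters of Theorem~\ref{thm:lorentz} we have $\|u\|_{q,r;\sigma}\le c\|\nabla u\|_{p,r;\delta}$ for all $u\in C^1_0(\Rn)$.
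\end{itemize}
\end{theorem}

\begin{proof}
All these inequalities are invariant under translations and dilations, so we may assume that $u$ is supported in $B(0,1/8)$. In the John domain $B(0,1/2)$ with center $0$ we have $B_0=B(0,1/4)$ and $m_u=0$. Corollary~\ref{cor:PS} gives the inequalities in (b), and Theorem~\ref{thm:lorentz} gives (c). Part (a) follows from Corollary~\ref{cor:PS} with $\sigma=\delta$ and from (P4), as in the proof of Corollary~\ref{cor:all}. The conditions in (b) are necessary, because the functions in Examples~\ref{ex:shell} and~\ref{ex:cantor} belong to $C_0^\infty(\Rn)$ and their gradients were estimated over $\Rn$.
\end{proof}

\begin{remark}
The exponent $p=\delta/n$ always satisfies $\delta-n+1\le p\le1$. Hence for all $\delta\in(0,n]$ and $\kappa\in[0,1]$, with $\sigma=\delta-\kappa\delta/n$, we have
\[
\Big(\int_\Rn|u|^{\frac{\sigma}{n-1}}\,d\Ha^\sigma\Big)^{\frac{n-1}\sigma}
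\le c\Big(\int_\Rn|\nabla u|^{\frac\delta n}\,d\Ha^\delta\Big)^{\frac n\delta},\qquad u\in C^1_0(\Rn).
\]
This is the inequality which was proved in \cite{HH3} for $\sigma\ge n-1$ and left open there for $\sigma<n-1$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
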